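\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ci}{\perp\!\!\!\perp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uniqueness Does Not Imply the Global Markov Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinitely many random variables, the local Markov property does not imply the global one, even for an extremal Gibbs measure. It is natural to expect that the implication is restored when the local conditional distributions determine the joint distribution uniquely. We show that it is not. We construct a nearest-neighbor Ising model on $\Z^2$, with couplings and fields taking finitely many values, whose unique Gibbs measure is not Markov across a line. In this model the boundary of a box has no influence at all on a concentric box of proportional size. On the product of a regular tree with $\Z$ we give a homogeneous example in which boundary influence has finite range. We then prove that weak spatial mixing does imply the global Markov property in the plane, for every separating set, and in every dimension for separating sets of logarithmic thickness.
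\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A graph $\mathcal G=(V,E)$ can describe the dependence in a family $(X_v)_{v\in V}$ in three ways:
\begin{itemize}
\item (P) two nonadjacent variables are independent given all the others;
\item (L) each variable is independent of its non-neighbors given its neighbors;
\item (G) $X_A\ci X_B\mid X_S$ for all disjoint sets such that $S$ separates $A$ from $B$.
\end{itemize}
These are the pairwise, local and global Markov properties. For finitely many variables with a positive density they coincide \cite{PP}. For infinitely many, (G) is strictly stronger. Montague and Rajaratnam \cite{MR} studied the gap systematically. They obtained (G) from an intersection property together with a decorrelation property, which requires the tail to be trivial conditionally on every set of variables, finite or infinite. One would like to replace this by an assumption on the unconditioned field.

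The same problem has a long history in statistical mechanics, where every Gibbs measure of a nearest-neighbor interaction satisfies (L). Property (G) holds under Dobrushin's weak dependence condition \cite{Fo,AHO}, and for the maximal and minimal states of attractive systems \cite{Fo,Go}. Entropy methods give Markov properties across lattice hyperplanes for certain translation-invariant states \cite{Ku,GKS}. Goldstein \cite{Go} conjectured that every extremal Gibbs measure satisfies (G). Counterexamples to this were given by von Weizs\"acker \cite{vW}, Kessler \cite{Ke} and Israel \cite{Is}; see \cite{ELP} for a survey.

The next candidate after extremality is uniqueness of the Gibbs measure. It suffices for attractive systems, by the results just quoted. We know of no earlier work which decides whether it suffices for bounded interactions in general. In this paper we show that it does not, even for the planar Ising model, and we prove that a standard uniform mixing condition does suffice in the plane.

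We first build a random field on a tree, in which two variables nearly always agree although a separating set reveals almost nothing about their value (Section \ref{sec:tree}). We then realize this field exactly inside a planar Ising model and inside a homogeneous model (Section \ref{sec:ising}). The positive results are proved in Section \ref{sec:mix}. Three lemmas of a combinatorial nature are proved in the Appendix.

\subsection{Motivation}
There are three reasons to single out uniqueness.
\begin{enumerate}
\item A graphical model is usually given by its local conditional distributions. Uniqueness says that these define one joint distribution. If (G) could always be recovered by choosing the right Gibbs measure, it would have to hold in this case.
\item Every finite-volume distribution satisfies (G), and under uniqueness all of them converge to the same limit. This is the most favorable setting for passing conditional independences from large finite models to an infinite one.
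\item The Markov property across horizontal lines says that the rows of a planar field form a Markov chain. Transfer operator methods begin with this statement.
\end{enumerate}

\section{Summary of Main Results}

\begin{defi}
Let $\mathcal G$ have bounded degree, and let the variables, or \emph{spins}, take values in a finite set containing a symbol $0$. An \emph{interaction} is a uniformly bounded family of functions $\phi_v(x_v)$, $v\in V$, and $\phi_{uv}(x_u,x_v)$, $uv\in E$. For finite $\Lambda\subset V$ and a configuration $\xi$, let $\gamma_\Lambda^\xi$ be the distribution on configurations equal to $\xi$ off $\Lambda$ with
\[
\gamma_\Lambda^\xi(x)\propto\exp\Big(\sum_{v\in\Lambda}\phi_v(x_v)+\sum_{uv\in E:\ \{u,v\}\cap\Lambda\ne\emptyset}\phi_{uv}(x_u,x_v)\Big).
\]
A distribution is \emph{Gibbs in $\Lambda$} if its conditional law given $X_{\Lambda^c}$ is $\gamma_\Lambda^X$. It is a \emph{Gibbs measure} if this holds for all finite $\Lambda$. An \emph{Ising model} has spins in $\{0,1\}$, with $\phi_v=\theta_vx_v$ and $\phi_{uv}=\theta_{uv}x_ux_v$.
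\end{defi}

Write $Q_n=[-n,n]^d\cap\Z^d$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $0<\alpha<1/4$ and $S=\Z\times\{0\}$. There is a nearest-neighbor Ising model on $\Z^2$, whose parameters take finitely many values, with the following properties.
\begin{enumerate}
\item There is a constant $C$ such that for all $n\ge1$ and all finite $\Lambda\supseteq Q_{Cn}$, the law of $X_{Q_n}$ under $\gamma_\Lambda^\xi$ does not depend on $\xi$. In particular the Gibbs measure is unique.
\item Under this measure there are sites $a$ above $S$ and $a'$ below $S$ with
\[
\P(X_a\ne X_{a'})\le\alpha,\qquad \E\big|\P(X_a=1\mid X_S)-\tfrac12\big|\le\alpha .
\]
In particular $X_a$ and $X_{a'}$ are dependent given $X_S$, so \textup{(G)} fails.
\end{enumerate}
\end{thm}

Thus a bounded interaction need not have any globally Markov Gibbs measure. Adding noninteracting spins gives the same conclusion on $\Z^d$ for every $d\ge2$.

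\begin{rek}
The field in Theorem \ref{thm:main} has positive conditional probabilities and, by uniqueness, a trivial tail \cite{Ge}. It therefore satisfies the infinite intersection property of \cite{MR}, and also their decorrelation property for every finite conditioning set. Since it satisfies (P) but not (G), their general intersection property (P5*) fails. So the infinite conditioning sets in the decorrelation property cannot be dispensed with, even when boundary influence vanishes at a finite distance from every site.
\end{rek}

The planar model is inhomogeneous. On a larger graph the example can be made homogeneous, with a uniform bound on the range of influence.

\begin{thm}\label{thm:hom}
There are a finitely generated free group $\Gamma$, a constant $R$, and a $(\Gamma\times\Z)$-invariant interaction on the standard Cayley graph of $\Gamma\times\Z$ with the following properties. The law of $X_\Delta$ under $\gamma_\Lambda^\xi$ does not depend on $\xi$ whenever $d(\Delta,\Lambda^c)>R$. The unique Gibbs measure is not Markov across $\Gamma\times\{0\}$.
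\end{thm}

On $\Z^d$, uniform mixing does have positive consequences. Let $\|\cdot\|_\Delta$ denote total variation distance between the laws of $X_\Delta$.

\begin{defi}
An interaction has \emph{weak spatial mixing} if there are $C_0,m>0$ such that, for all finite $\Delta\subseteq\Lambda$ and all $\xi,\xi'$,
\begin{equation}\label{eq:wsm}
\|\gamma_\Lambda^\xi-\gamma_\Lambda^{\xi'}\|_\Delta\le C_0\sum_{z\in\Delta}e^{-m\,d(z,\Lambda^c)}.
\end{equation}
\end{defi}

\begin{thm}\label{thm:plane}
If a nearest-neighbor interaction on $\Z^2$ has weak spatial mixing, then its unique Gibbs measure satisfies \textup{(G)}.
\end{thm}

\begin{thm}\label{thm:thick}
Suppose that a nearest-neighbor interaction on $\Z^d$ satisfies \eqref{eq:wsm}. Let $A,S,B$ partition $\Z^d$, with no edge between $A$ and $B$. If
\[
d(a,B)\ge\frac{5d}{m}\log\|a\|_\infty\quad\text{for all but finitely many }a\in A,
\]
then $X_A\ci X_B\mid X_S$ under the unique Gibbs measure.
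\end{thm}

\begin{rek}
Neither theorem assumes translation invariance or monotonicity. The usual route to (G) is to prove uniqueness for the system conditioned on an arbitrary infinite set. Condition \eqref{eq:wsm} does not give this, because there may be phase transitions along the conditioned set \cite{Sh}. Theorem \ref{thm:hom} shows that the geometry of the graph must enter any proof of (G) from \eqref{eq:wsm}.
\end{rek}

\begin{rek}
We leave two cases undecided. One is whether uniqueness implies (G) for translation-invariant interactions on $\Z^d$. The other is whether \eqref{eq:wsm} implies (G) for thin separating sets when $d\ge3$.
\end{rek}

\section{Preliminaries}

\subsection{Graph Theory}
We write $d(\cdot,\cdot)$ for graph distance, and $\partial\Lambda$ for the set of vertices outside $\Lambda$ with a neighbor in $\Lambda$. Two sites of $\Z^2$ are \emph{$*$-adjacent} if they are horizontal, vertical or diagonal neighbors. A set $\Lambda\subseteq\Z^2$ has \emph{no holes} if it contains every site enclosed by a cycle in $\Lambda$. For a vector $s$ over the field $\F=\{0,1\}$, let $|s|$ be its number of nonzero coordinates. The all-ones vector is $\one$.

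\subsection{Gibbs Measures and Conditional Independence}
We use the following standard facts \cite{Ge}. Gibbs measures exist and satisfy (L) and (P). The law of $X_\Lambda$ under $\gamma_\Lambda^\xi$ depends only on $\xi_{\partial\Lambda}$, and it satisfies (G) on the graph induced by $\Lambda$. Since the interaction is bounded, there is $\kappa>0$ such that each spin takes each value with conditional probability at least $\kappa$ given all the others.

By averaging over boundary conditions, \eqref{eq:wsm} applies to any two distributions that are Gibbs in $\Lambda$. We also use the decomposition, weak union and contraction rules for conditional independence, which hold for arbitrary countable families \cite{MR}.

\section{A Hidden Bit on a Tree}\label{sec:tree}

The aim is a field $(\sigma,y,\tau)$ whose weight has no factor linking $\sigma$ to $\tau$, but in which summing out $y$ leaves exactly a product of independent finite blocks. This product structure will give uniqueness. Within each block, $\sigma$ and $\tau$ will tend to agree, while $y$ reveals only parities of their common values.

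A shared bit hidden from the separating set is the basic obstruction to (G), as in the earlier counterexamples. Related ideas are secret key agreement by public discussion \cite{Ma} and conditional phase transitions in filtering \cite{RvH}. The set $F$ used below is an infinite analogue of a stopping set in coding theory \cite{Di}.

\subsection{Construction}
Fix $\eta=19/20$. A \emph{triple} is a three-element subset $T$ of $\{1,2,3,4\}$, and for $s\in\F^4$ we put $s(T)=\sum_{i\in T}s_i$. Define
\[
r(\delta)=\eta^{|\delta|}-\tfrac14\#\{T:\delta(T)=0\},\qquad \delta\in\F^4 .
\]
The indicator vectors of the four triples span $\F^4$, and $\eta^4>3/4$. Hence $r(\delta)>0$ for $\delta\ne0$, while $r(0)=0$.

Let $\mathcal Y$ consist of the $16$ symbols $(T,c,c')$ with $T$ a triple and $c,c'\in\F$, together with the $240$ symbols $(s',t')$ with $s'\ne t'$ in $\F^4$. We identify $\mathcal Y$ with $\{0,1\}^8$. For $s,t\in\F^4$ set
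\begin{align*}
U_0^+((T,c,c'),s)&=\tfrac18\,1_{\{s(T)=c\}},& U_0^-((T,c,c'),t)&=1_{\{t(T)=c\}},\\
U_0^+((s',t'),s)&=r(s'+t')\,1_{\{s=s'\}},& U_0^-((s',t'),t)&=1_{\{t=t'\}}.
\end{align*}
By the definition of $r$,
\begin{equation}\label{eq:hard}
\sum_{y\in\mathcal Y}U_0^+(y,s)\,U_0^-(y,t)=\eta^{|s+t|}.
\end{equation}
To obtain positive weights, fix $\epsilon\in(0,1)$ and put $U^\pm(y,s)=\sum_{s'}\epsilon^{|s+s'|}U_0^\pm(y,s')$. These functions are strictly positive, since no $U_0^\pm(y,\cdot)$ vanishes identically. From \eqref{eq:hard} we get the identity on which the construction rests:
\begin{equation}\label{eq:key}
\sum_{y\in\mathcal Y}U^+(y,s)\,U^-(y,t)=\prod_{i=1}^4\psi(s_i,t_i),
\qquad
\psi(u,w)=\sum_{u',w'\in\F}\epsilon^{|u+u'|+|w+w'|}\eta^{|u'+w'|}.
\end{equation}

Let $\mathcal T$ be the infinite bipartite tree whose nodes are \emph{variables}, of degree $D\ge4$, and \emph{checks}, of degree $4$. Its edges are called \emph{ports}, and the ports at each check are numbered $1$ to $4$. Each port $p$ carries bits $\sigma_p,\tau_p$, and each check $e$ carries a symbol $y_e\in\mathcal Y$. For a node $x$, write $\sigma_x$ and $\tau_x$ for the vectors of bits on its ports.

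\begin{defi}
A function $b:\F^D\to(0,\infty)$ is \emph{$\epsilon$-rigid} if $b(s+\one)=b(s)$ for all $s$, and $b(s)\le\epsilon\, b(0)$ for all nonconstant $s$. Given an $\epsilon$-rigid function $b_v$ for each variable $v$, the \emph{tree field} is the following distribution. The pairs $(\sigma_v,\tau_v)$ are independent, with laws proportional to
\[
b_v(\sigma_v)\,b_v(\tau_v)\prod_{p\ni v}\psi(\sigma_p,\tau_p).
\]
Given these pairs, the $y_e$ are independent, with laws
\[
U^+(y_e,\sigma_e)\,U^-(y_e,\tau_e)\Big/\prod_{p\ni e}\psi(\sigma_p,\tau_p).
\]
\end{defi}

Every port has one variable and one check as its ends. So the factors $\psi$ cancel, and the formal weight of the tree field is
\begin{equation}\label{eq:weight}
\prod_v b_v(\sigma_v)\,b_v(\tau_v)\prod_e U^+(y_e,\sigma_e)\,U^-(y_e,\tau_e).
\end{equation}
No factor contains both a $\sigma$ and a $\tau$.

\subsection{Failure of Conditional Independence}

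\begin{prop}\label{prop:bit}
For every $\alpha\in(0,1/4)$ there are $D$ and $\epsilon$ such that, for any $\epsilon$-rigid functions $b_v$ and any port $p$,
\[
\P(\sigma_p\ne\tau_p)\le\alpha,\qquad \E\big|\P(\sigma_p=1\mid y)-\tfrac12\big|\le\alpha .
\]
Consequently $\sigma_p$ and $\tau_p$ are not independent given $y$.
\end{prop}

\begin{proof}
We first restore the bits summed over in $U^\pm$. Take independent blocks $Z_v=(\sigma_v,\tau_v,\sigma'_v,\tau'_v)$ in $\F^{4D}$, with laws proportional to
\[
b_v(\sigma_v)\,b_v(\tau_v)\,\epsilon^{|\sigma_v+\sigma'_v|+|\tau_v+\tau'_v|}\,\eta^{|\sigma'_v+\tau'_v|}.
\]
Given the blocks, sample the $y_e$ independently with laws $U_0^+(y_e,\sigma'_e)U_0^-(y_e,\tau'_e)/\eta^{|\sigma'_e+\tau'_e|}$. Summing over the primed bits shows that $(\sigma,\tau,y)$ is the tree field.

Call $v$ \emph{good} if all the bits of $Z_v$ agree. Normalize $b_v(0)=1$. The two good values of $Z_v$ have weight $1$, two further values have weight $\eta^D$, and all the rest have weight at most $\epsilon$. With $\epsilon=2^{-4D}\eta^D$, each variable therefore fails to be good with probability at most $q=2\eta^D$. Put $\beta=(3D+1)q$, and choose $D$ so large that $\beta\le\alpha$ and $12D\beta\le1$. The first inequality of the proposition follows.

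Root $\mathcal T$ at the variable $o$ of the port $p$. Declare every variable to be $0$-free. Declare $v$ to be $(n+1)$-free if
\begin{itemize}
\item $v$ and all children of its child checks are good, and
\item each child check of $v$ has at least two $n$-free children among its three.
\end{itemize}
Let $q_n$ be the supremum over $v$ of the probability that $v$ is not $n$-free. Distinct children have independent subtrees, so
\[
q_0=0,\qquad q_{n+1}\le\beta+3Dq_n^2 .
\]
By induction $q_n\le2\beta$. The events that $v$ is $n$-free decrease in $n$; call $v$ \emph{free} if they all hold. Then $o$ is free with probability at least $1-2\beta$. Each child check of a free variable has four good neighbors and at least two free children.

The law of $Z_v$ is invariant under adding $\one$. We can thus write $Z_v=\omega_v+k_v\one$, where $k_v$ is one specified coordinate of $Z_v$, and $k_v$ is uniform and independent of $\omega_v$. Take $k_o=\sigma_p$. The variable $v$ is good exactly when $\omega_v=0$. If all four neighbors of $e$ are good, we may generate
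\[
y_e=\Big(T_e,\ \sum_{v\in T_e}k_v,\ c'_e\Big),
\]
with an independent uniform triple $T_e$ of neighbors and an independent uniform bit $c'_e$. Otherwise $y_e$ is a function of the four neighboring blocks and an independent random number $\zeta_e$. Let $\mathcal H$ be generated by all the $\omega_v$, $T_e$, $c'_e$ and $\zeta_e$. Given $\mathcal H$, the $k_v$ are independent uniform bits and $y$ is a function of $k$.

Suppose that $o$ is free. We build an $\mathcal H$-measurable set $F$ of free variables, starting from $o$. For each $v\in F$ and each child check $e$ of $v$ with $v\in T_e$, the triple $T_e$ contains two children of $e$. At least one of them is free, and we add the first such child to $F$. If $v\notin T_e$, we add no child of $e$.

Every check $e$ adjacent to $F$ is a child check of a member of $F$. It therefore has four good neighbors, and $|T_e\cap F|\in\{0,2\}$. Hence the map $k\mapsto k+1_F$ preserves $y$. It also preserves the conditional law of $k$, and it changes $k_o$. Thus $\P(k_o=1\mid\mathcal H,y)=1/2$ whenever $o$ is free, and
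\[
\E\big|\P(\sigma_p=1\mid y)-\tfrac12\big|\le\tfrac12\P(o\text{ is not free})\le\beta\le\alpha.
\]

Finally, let $u=(-1)^{\sigma_p}$ and $u'=(-1)^{\tau_p}$. Conditional independence would give
\[
1-2\alpha\le\E[uu']=\E\big[\E(u\mid y)\,\E(u'\mid y)\big]\le2\alpha,
\]
which is impossible for $\alpha<1/4$.
\end{proof}

\section{Models Without the Global Markov Property}\label{sec:ising}

Throughout this section, $D$ and $\epsilon$ are those of Proposition \ref{prop:bit}.

\subsection{The Planar Ising Model}
Planar Ising models with fields can approximate general spin systems \cite{DC}; see also \cite{Yo} for representations by hidden spins. Identity \eqref{eq:key} must be preserved exactly, so we need an exact version. For $L$ divisible by $9$, the \emph{terminals} of $[0,L]^2$ are the $32$ boundary sites that divide each side into nine equal parts.

\begin{lem}\label{lem:exact}
Let $\mathcal F$ be a finite family of strictly positive functions of $32$ bits. There is $L$ such that every $f\in\mathcal F$ has the following representation. There is a nearest-neighbor Ising weight on $[0,L]^2$, involving only terminals and interior sites, whose sum over the interior spins is a constant multiple of $f$ evaluated at the terminals.
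\end{lem}

We also need a Peierls estimate. Both lemmas are proved in the Appendix.

\begin{lem}\label{lem:peierls}
Consider a lattice rectangle with shorter side $w$ and longer side at most $C_1w^2$. Suppose that its sites are open or closed at random, and that any $n$ given sites are all closed with probability at most $q^n$. Then two given sites are joined by an open path in the rectangle with probability tending to $1$ as $q\to0$. The convergence is uniform in the rectangle and the sites, for fixed $C_1$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a model on cells.} Let the \emph{cell} $(i,j)$ be the square $[i,i+1]\times[j,j+1]$. Place eight bits on each side of the resulting grid. We will give each cell a positive weight depending on the $32$ bits around it. We describe the upper half-plane $j\ge0$.

Number the nodes of $\mathcal T$ as $1,2,\dots$ in breadth-first order, and identify each node with its number. The numbers of adjacent nodes differ by a factor of at most $D+1$. The intervals $I_x=\{x^2,\dots,x^2+2x\}$ are disjoint. For a variable $v$, let $R_v$ be the union of the following rectangles of cells:
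\[
I_e\times\{1,\dots,v^2+2v\}\quad(e\sim v),
\qquad
\{1,\dots,\max_{e\sim v}(e^2+2e)\}\times I_v .
\]
We call them the \emph{towers} and the \emph{beam} of $v$. Each tower meets the beam. A cell lies in at most four towers and one beam, hence in at most five of the sets $R_v$.

On each side shared by two cells of $R_v$, assign one bit to $v$, using different bits for different variables. For each check $e$, the eight bits on the bottom of the cell $(e^2,0)$ form $y_e$. Four bits on its top form $\sigma_e$, and each of these is assigned to the variable of its port. The cell $(e^2,0)$ has weight $U^+(y_e,\sigma_e)$. Every other cell $c$ has weight
\[
\prod_{v:\ c\in R_v}\big(1+\lambda\,1\{\text{the bits of $v$ around $c$ agree}\}\big),
\]
where $\lambda$ is a large constant.

The lower half-plane is the mirror image, with $\tau$ and $U^-$ in place of $\sigma$ and $U^+$. The two halves share the bits $y_e$. All bits not yet mentioned are \emph{idle}. Only finitely many different cell weights occur.

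\emph{Step 2: rigidity.} Multiply the factors belonging to $v$ in the upper half-plane, and sum over all bits of $v$ there except $\sigma_v$. Call the result $b_v(\sigma_v)$. It is positive and invariant under adding $\one$. We claim that it is $\epsilon$-rigid for all $v$ once $\lambda$ is large.

Expand the product, as in the Fortuin--Kasteleyn representation, and call a cell open when its second term is chosen. A set $O\subseteq R_v$ of open cells has weight $\lambda^{|O|}2^{N(O)}$. Here $N(O)$ is the number of classes of bits of $v$ after identifying those around each open cell. Given $O$, the classes take independent uniform values, and the resulting law of $\sigma_v$ is proportional to $b_v$.

Opening a cell lowers $N$ by at most $3$. So each cell is closed with conditional probability at most $8/(8+\lambda)$ given the others. Every side of a tower or beam of $v$ has length between $2v/(D+1)$ and $3(D+1)^2v^2$. Apply Lemma \ref{lem:peierls} to join $(e^2,1)$ to $(e^2,v^2)$ in each tower, and to join the cells $(e^2,v^2)$ to each other in the beam. This uses at most $2D$ pairs of cells. When all the connections are present, $\sigma_v$ is constant. Thus $\sigma_v$ is constant with probability tending to $1$ as $\lambda\to\infty$, uniformly in $v$. This proves the claim, and we fix $\lambda$ accordingly.

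\emph{Step 3: the Ising model.} Apply Lemma \ref{lem:exact} to the family of cell weights. Enlarge the grid by the factor $L$, put the bits at the terminals, and fill each cell with its Ising weight. The other sites on the grid lines carry no interaction, and we count them as idle. This is an Ising model on $\Z^2$ whose parameters take finitely many values. Summing over the interior of a cell returns its weight, up to a constant.

\emph{Step 4: boundary conditions.} The \emph{block} of $v$ is the set of its bits in both half-planes. Let $\mathcal K$ be the set of cells meeting $Q_n$. Let $W$ be the set of variables having a bit on a side of a cell of $\mathcal K$. Let $\mathcal K'$ consist of
\begin{itemize}
\item the cells of $\mathcal K$ and their neighbors,
\item the sets $R_v$ and their mirror images, for $v\in W$, and
\item the two cells containing $y_e$, for each check $e$ adjacent to $W$.
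\end{itemize}
Every $v\in W$ is $O(\sqrt n)$, and so is every adjacent check. Hence all cells of $\mathcal K'$ lie in $Q_{Cn}$ for a constant $C$.

Take $\Lambda\supseteq Q_{Cn}$ and any $\xi$. In the weight of $\gamma_\Lambda^\xi$, first sum over the interiors of the cells of $\mathcal K'$. Then sum over $y_e$ for every $e$ adjacent to $W$, using \eqref{eq:key}. What remains is a product of one factor for each block in $W$, and a further factor. The block factors do not depend on $\xi$. The further factor involves neither these blocks nor the idle spins around cells of $\mathcal K$.

So the blocks in $W$ are independent with laws not depending on $\xi$, and those idle spins are independent and uniform. If $y_e$ lies on a cell of $\mathcal K$, all four neighbors of $e$ belong to $W$, and $y_e$ has the conditional law prescribed in the tree field. The interior of a cell has a fixed conditional law given its sides. These facts determine the law of $X_{Q_n}$, which proves (1).

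\emph{Step 5: conclusion.} The computation in Step 4 shows that, under the unique Gibbs measure, $(\sigma,\tau,y)$ is the tree field for the functions $b_v$, and that it is independent of the idle spins. The spins on $S$ are $y$ and idle spins. Let $a$ and $a'$ be the sites carrying $\sigma_p$ and $\tau_p$ for some port $p$. Then (2) follows from Proposition \ref{prop:bit}.
\end{proof}

\subsection{A Homogeneous Model}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
The tree $\mathcal T$ is the universal cover of the complete bipartite graph $K_{4,D}$. Let $\Gamma$ be the free group of deck transformations, and number the ports invariantly. Lift a spanning tree of $K_{4,D}$ to a subtree $\mathcal D$ of $\mathcal T$. The translates $g\mathcal D$ partition the nodes. Two of them are adjacent exactly when the corresponding group elements are adjacent in the Cayley tree of $\Gamma$, for the free generators given by the remaining edges of $K_{4,D}$.

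Let every $b_v$ equal $1$ on the constant vectors and $\epsilon$ elsewhere. By Lemma \ref{lem:exact}, each factor $U^\pm$ in \eqref{eq:weight} can be written as a sum over finitely many internal spins of a product of pair weights. We count unused terminals as internal spins, and use the same representation at every check.

Take one copy of this system for each $n\in\Z$. For the nodes in $g\mathcal D$, store the spins of copy $n$ as follows:
\begin{itemize}
\item at $(g,n+1)$, the vectors $\sigma_v$ and the internal spins of the factors $U^+$;
\item at $(g,n)$, the symbols $y_e$;
\item at $(g,n-1)$, the vectors $\tau_v$ and the internal spins of the factors $U^-$.
\end{itemize}
Every factor now involves one site or two adjacent sites. We obtain an invariant interaction with a finite state space.

Given a finite set $\Delta$, the summations of Step 4 above involve only spins within a bounded distance of $\Delta$. They prove the assertion about boundary conditions. They also show that the copies are independent under the Gibbs measure, and that each gives the tree field. The layer $\Gamma\times\{0\}$ contains the symbols $y$ of copy $0$, together with spins of other copies. The bits $\sigma_p$ and $\tau_p$ of copy $0$ lie on opposite sides of this layer, so Proposition \ref{prop:bit} applies.
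\end{proof}

\section{Sufficient Conditions for the Global Markov Property}\label{sec:mix}

In this section the interaction satisfies \eqref{eq:wsm}, and $\mu$ is its unique Gibbs measure.

\subsection{The Plane}
Martinelli, Olivieri and Schonmann \cite{MOS} showed that weak mixing in two dimensions prevents influence from traveling along the boundary of a square. See \cite{Al,Ott} for further results of this kind. We follow their idea that a one-dimensional boundary can be blocked at bounded cost. A separating set may be arbitrarily irregular, so we need to find such blockings in every domain without holes.

Let $\Lambda\subset\Z^2$ be finite and connected, with no holes. Let $u,x\in\Lambda$ each have a neighbor outside $\Lambda$. Write $\rho(z)$ for the distance from $u$ to $z$ within $\Lambda$, and put $n=\rho(x)$. For an edge $f$, let $\rho(f)$ be the smaller of the values at its ends. The next lemma is proved in the Appendix.

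\begin{lem}\label{lem:cut}
Suppose that $n$ exceeds an absolute constant, and let $0\le\rho_0<n$ be an integer. There is a connected set $\Omega\subset\Lambda$, containing $x$ but not $u$, such that the set $\mathcal C$ of edges between $\Omega$ and $\Lambda\setminus\Omega$ satisfies:
\begin{enumerate}
\item $|\mathcal C|\le18n^2$, and $|\rho(f)-\rho_0|\le\sqrt n/4$ for all $f\in\mathcal C$;
\item for each integer $1\le r\le n^{1/4}/100$, at most $20r$ edges of $\mathcal C$ have an end within distance $r$ of $\Lambda^c$.
\end{enumerate}
\end{lem}

An \emph{edgewise boundary condition} on $\Lambda$ prescribes a value at the outer end of each edge leaving $\Lambda$. Different edges to the same site may receive different values. It defines a distribution on $\Lambda$ by the same formula as before.

\begin{prop}\label{prop:decay}
There are $c>0$ and $n_0$, depending only on the interaction, with the following property. Let $n\ge n_0$, and let $\Delta\subseteq\Lambda$ be connected, with $x\in\Delta$ and $|\Delta|\le n/4$. For any edgewise boundary condition, the conditional laws of $X_\Delta$ given any two values of $X_u$ differ by at most $e^{-c\sqrt n}$ in total variation.
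\end{prop}

\begin{proof}
Apply Lemma \ref{lem:cut} at the levels $\rho_j=j\lceil\sqrt n\rceil$, for $1\le j\le J=\lfloor\sqrt n/2\rfloor$. Let $\Omega_j$ be the resulting sets, and put $P_j=\Lambda\cap\partial\Omega_j$.

By following shortest paths from $u$, we see that $\rho\ge\rho_j-\sqrt n/4$ on $\Omega_j\cup P_j$. Also, a connected subset of $\Lambda$ which meets $\Omega_j$, and on which $\rho>\rho_j+\sqrt n/4$, lies in $\Omega_j$. It follows that $\Delta\subseteq\Omega_J$ and $\Omega_{j+1}\cup P_{j+1}\subseteq\Omega_j$. Applying the same observation to balls gives
\[
d(z,\Omega_j^c)\ge\min\{d(z,\Lambda^c),\sqrt n/2\}\qquad(z\in P_{j+1}).
\]
The nesting shows that $X_u,X_{P_1},\dots,X_{P_J},X_\Delta$ is a Markov chain.

Compare the conditional laws given two values of $X_{P_j}$. Both are Gibbs in the set of sites of $\Omega_j$ whose four neighbors lie in $\Omega_j$. Let $P'$ be the set of sites of $P_{j+1}$ at distance greater than $r_0$ from $\Lambda^c$. By \eqref{eq:wsm} and Lemma \ref{lem:cut}, the two laws differ on $P'$ by at most
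\[
C_0e^m\Big(\sum_{r>r_0}20re^{-mr}+18n^2e^{-mn^{1/4}/100}\Big).
\]
This is at most $1/2$ if we first choose $r_0$ large and then $n_0$ large.

There are at most $20r_0$ other sites in $P_{j+1}$. Given $X_{P'}$, they all equal $0$ with probability at least $\kappa^{20r_0}$ under either law. The two laws on $P_{j+1}$ can therefore be coupled to agree with probability at least $\kappa^{20r_0}/2$. Each of the $J-1$ transitions from $P_j$ to $P_{j+1}$ thus contracts total variation by a fixed factor less than one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
We show that every connected set $A$ satisfies
\begin{equation}\label{eq:onecomp}
X_A\ci X_{(A\cup\partial A)^c}\mid X_{\partial A}.
\end{equation}
This suffices. Indeed, apply it to each component $A$ of $\Z^2\setminus S$. By weak union, the spins of that component are independent of those of all other components given $X_S$. The components are then mutually independent given $X_S$, which is (G).

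First suppose that $A\ne\Z^2$ has no holes. Fix a finite connected set $\Delta\subseteq A$ containing a site $x$ adjacent to $A^c$. For large $N$, let $\Lambda_N$ be the component of $A\cap Q_N$ containing $\Delta$. It has no holes. Every edge leaving it ends in $\partial A$, except for $O(N)$ edges that leave $Q_N$.

Change the outer values on these $O(N)$ edges to $0$, one at a time. A change on an edge with inner end $u$ multiplies the weight by a function of $X_u$, so it does not affect the conditional laws given $X_u$. By Proposition \ref{prop:decay}, it moves the law of $X_\Delta$ by at most $e^{-c\sqrt{N/2}}$. The total change tends to zero.

Hence the conditional law of $X_\Delta$ given $X_{\Lambda_N^c}$ is uniformly within $o(1)$ of a function of $X_{\partial A}$. Conditioning on $X_{A^c}$ and letting $N\to\infty$ shows that its conditional law given $X_{A^c}$ depends only on $X_{\partial A}$. Such sets $\Delta$ exhaust $A$, so \eqref{eq:onecomp} follows. It is trivial when $A=\Z^2$.

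For general connected $A$, let $H$ be the union of the finite $*$-components of $A^c$, and put $\hat A=A\cup H$. This set is connected. It has no holes, since a $*$-path cannot cross a lattice cycle without meeting it. Moreover $\partial A=\partial\hat A\cup(H\cap\partial A)$. Put
\[
H^\circ=H\setminus\partial A,\qquad O=(\hat A\cup\partial\hat A)^c .
\]
Applying \eqref{eq:onecomp} to $\hat A$ and using weak union, we obtain $X_A\ci X_O\mid X_{\partial A},X_{H^\circ}$. The set $H^\circ$ is an increasing union of finite sets whose boundaries lie in $\partial A$. The Gibbs property therefore gives $X_A\ci X_{H^\circ}\mid X_{\partial A}$. Contraction now yields \eqref{eq:onecomp}.
\end{proof}

\subsection{Higher Dimensions}
In higher dimensions influence can travel along a conditioned surface, and we avoid creating one. We take two copies of the lattice and exchange them across part of the separating set. The resulting spins can be simulated from $X_S$, so they carry no further information about $X_A$ and $X_B$.

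\begin{proof}[Proof of Theorem \ref{thm:thick}]
We may assume that $A$ and $B$ are nonempty. Let $\mathcal L=\{z:d(z,A)\le d(z,B)\}$, and call an edge between $\mathcal L$ and $\mathcal L^c$ a \emph{wall edge}. We have $A\subseteq\mathcal L$ and $B\subseteq\mathcal L^c$, so every wall edge has an end in $S$. Each end $z$ of a wall edge satisfies $|d(z,A)-d(z,B)|\le2$.

Let $\mathcal E$ be the set of wall edges with both ends in $Q_{3n}$ but not both in $Q_n$. Let $\Sigma$ be the set of their ends. Put $t=\lceil\frac{5d}{4m}\log n\rceil$ and $N=\{z:d(z,\Sigma)\le t\}$. For large $n$,
\begin{equation}\label{eq:inside}
N\cup\partial N\subseteq S\setminus Q_{n/2}.
\end{equation}
Indeed, if a point of $A\cup B$ were within distance $t+1$ of $\Sigma$, there would be $a\in A$ with $\|a\|_\infty\ge n/2$ and $d(a,B)\le2t+6$, contrary to the hypothesis.

On $\Z^d\times\{1,2\}$, replace the two copies of each edge $zz'\in\mathcal E$ by edges joining $(z,1)$ to $(z',2)$ and $(z,2)$ to $(z',1)$, with the same interaction. Reweighting $\mu\otimes\mu$ by this finite change gives a Gibbs measure $\mu^*$ on the rewired graph. Below, a subset of $\Z^d$ refers to both sheets unless a sheet is specified.

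\emph{Step 1: simulation.} Both $\mu^*$ and $\mu\otimes\mu$ are Gibbs in $Q_{4n}\setminus\Sigma$ for two uncoupled copies of the original interaction. By \eqref{eq:wsm}, their laws on $\partial N$ differ by $O(n^de^{-mt})=o(1)$. The density of $\mu^*$ depends only on $\Sigma$. So the two measures have the same conditional law outside $N$ given $\partial N$, and their laws on $N^c$ also differ by $o(1)$.

Put a sample $X$ of $\mu$ on the first sheet and an independent sample on the second. Resample $N$ from its conditional law under $\mu^*$ given $\partial N$, and call the result $Y$. Its law is within $o(1)$ of $\mu^*$ in total variation. Let $Z$ be the restriction of $Y$ to $S\cap Q_n$ on both sheets. By \eqref{eq:inside}, $Z$ is a function of $X_S$ and randomness independent of $X$. Also, the first sheet of $Y$ agrees with $X$ on $A\cup B\cup Q_{n/2}$.

\emph{Step 2: a finite Markov field.} Let $\mu^{**}$ be $\mu^*$ conditioned to vanish on $\partial Q_{3n}$. Both measures are Gibbs in $Q_{3n-1}\setminus Q_n$, and all wall edges meeting this annulus have been rewired. After exchanging the sheet labels over $\mathcal L^c$, the system in the annulus is again two uncoupled copies of the original one. By \eqref{eq:wsm}, the laws of $\mu^*$ and $\mu^{**}$ on $\partial Q_{2n}$ differ by $o(1)$. The same then holds on $Q_{2n}$.

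Within $Q_{3n}$, the only edges leaving $(\mathcal L\times\{1\})\cup(\mathcal L^c\times\{2\})$ are the wall edges inside $Q_n$. Thus $(S\cap Q_n)\times\{1,2\}$ separates $A\times\{1\}$ from $B\times\{1\}$ in this finite graph. Under $\mu^{**}$, these two sets of spins are independent given $Z$.

\emph{Step 3: the limit.} Let $f,g,h$ be functions of finitely many spins in $A,B,S$ respectively, each bounded by $1$. Put
\[
g_n=\E_\mu[g\mid X_{S\cap Q_{n/2}}],\qquad g_\infty=\E_\mu[g\mid X_S].
\]
Evaluate all of these on the first sheet, and let $F_n(Z)=\E_{\mu^{**}}[f\mid Z]$. For large $n$, both $h$ and $g_n$ are functions of $Z$. By Step 2, the function $(f-F_n(Z))\,h\,(g-g_n)$ has mean zero under $\mu^{**}$. Its mean under the law of $Y$ is therefore $o(1)$. By Step 1 and martingale convergence,
\[
\E[F_n(Z)\,h\,(g-g_n)]=\E[F_n(Z)\,h\,(g_\infty-g_n)]\longrightarrow0 .
\]
Hence $\E_\mu[f\,h\,(g-g_\infty)]=0$. Since $f$ and $h$ were arbitrary, $\E_\mu[g\mid X_{A\cup S}]=\E_\mu[g\mid X_S]$, as required.
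\end{proof}

\begin{thebibliography}{99}
\bibitem{AHO} S. Albeverio, R. H\o egh-Krohn and G. Olsen, The global Markov property for lattice systems, \emph{J. Multivariate Anal.} 11 (1981), 599--607.
\bibitem{Al} K. S. Alexander, Mixing properties and exponential decay for lattice systems in finite volumes, \emph{Ann. Probab.} 32 (2004), 441--487.
\bibitem{DC} G. De las Cuevas and T. S. Cubitt, Simple universal models capture all classical spin physics, \emph{Science} 351 (2016), 1180--1183.
\bibitem{Di} C. Di, D. Proietti, I. E. Telatar, T. J. Richardson and R. L. Urbanke, Finite-length analysis of low-density parity-check codes on the binary erasure channel, \emph{IEEE Trans. Inform. Theory} 48 (2002), 1570--1579.
\bibitem{ELP} A. C. D. van Enter, A. Le Ny and F. Paccaut, Markov and almost Markov properties in one, two or more directions, arXiv:2011.14664.
\bibitem{Fo} H. F\"ollmer, On the global Markov property, in \emph{Quantum Fields -- Algebras, Processes}, Springer, 1980, 293--302.
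\bibitem{Ge} H.-O. Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, 1988.
\bibitem{Go} S. Goldstein, Remarks on the global Markov property, \emph{Comm. Math. Phys.} 74 (1980), 223--234.
\bibitem{GKS} S. Goldstein, R. Kuik and A. G. Schlijper, Entropy and global Markov properties, \emph{Comm. Math. Phys.} 126 (1990), 469--482.
\bibitem{Is} R. B. Israel, Some examples concerning the global Markov property, \emph{Comm. Math. Phys.} 105 (1986), 669--673.
\bibitem{Ke} C. Kessler, Examples of extremal lattice fields without the global Markov property, \emph{Publ. Res. Inst. Math. Sci.} 21 (1985), 877--888.
\bibitem{Ku} R. Kuik, The global Markov property for equilibrium states which are determined by correlations in a strip, \emph{Comm. Math. Phys.} 115 (1988), 177--189.
\bibitem{MOS} F. Martinelli, E. Olivieri and R. H. Schonmann, For 2-D lattice spin systems weak mixing implies strong mixing, \emph{Comm. Math. Phys.} 165 (1994), 33--47.
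\bibitem{Ma} U. M. Maurer, Secret key agreement by public discussion from common information, \emph{IEEE Trans. Inform. Theory} 39 (1993), 733--742.
\bibitem{Mc} W. F. McColl, Planar crossovers, \emph{IEEE Trans. Comput.} C-30 (1981), 223--225.
\bibitem{MR} D. Montague and B. Rajaratnam, Graphical Markov models for infinitely many variables, arXiv:1501.07878.
\bibitem{Ott} S. Ott, A new perspective on the equivalence between weak and strong spatial mixing in two dimensions, arXiv:2502.04117.
\bibitem{PP} J. Pearl and A. Paz, Graphoids: a graph-based logic for reasoning about relevance relations, UCLA technical report, 1985.
\bibitem{RvH} P. Rebeschini and R. van Handel, Phase transitions in nonlinear filtering, \emph{Electron. J. Probab.} 20 (2015).
\bibitem{Sh} S. B. Shlosman, Uniqueness and half-space nonuniqueness of Gibbs states in Czech models, \emph{Theoret. and Math. Phys.} 66 (1986), 284--293.
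\bibitem{Ti} \'A. Tim\'ar, Boundary-connectivity via graph theory, \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.
\bibitem{vW} H. von Weizs\"acker, A simple example concerning the global Markov property of lattice random fields, \emph{8th Winter School on Abstract Analysis}, Prague, 1980.
\bibitem{Yo} L. Younes, Synchronous Boltzmann machines can be universal approximators, \emph{Appl. Math. Lett.} 9 (1996), 109--113.
\end{thebibliography}

\appendix
\section{Auxiliary Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:exact}]
Write $\log f(x)=\text{const}+\sum_{I\ne\emptyset}c_I^*x_I$, where $x_I=\prod_{i\in I}x_i$. Take a Boolean circuit of AND and NOT gates that computes every $x_I$, with its inputs at the terminals. Draw it in the square. Replace each crossing by the standard planar circuit of three exclusive-or gates, written in terms of AND and NOT \cite{Mc}. This circuit forces its outputs to equal the corresponding inputs, and it determines its internal wires. So the gate equations still have exactly one solution for each $x$.

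Give each gate its own copies of its input and output bits, and join copies of the same wire by trees of equality constraints. Use the penalties
\[
uv-2uw-2vw+3w\ \ \text{for }w=uv,\qquad (u+w-1)^2\ \ \text{for }w=1-u,\qquad 3(u-w)^2\ \ \text{for }w=u.
\]
On bits, each is a nonnegative integer which vanishes exactly when its constraint holds. The interaction graph can be taken planar with maximum degree three, with the terminals of degree one. A subdivision of it therefore embeds in the grid of $[0,L]^2$, meeting the boundary only at the terminals, for all large multiples $L$ of $9$.

Along a subdivided edge, copy one end by equality penalties, and put the original pair term on the last edge. A broken chain costs at least $3$ and changes a gate term by at most $2$. The total penalty $H(x,z)$, where $z$ denotes the interior spins used, is thus a nonnegative integer. For each $x$ it vanishes for exactly one $z$. In that configuration a designated spin $z_I$ equals $x_I$.

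Consider the Ising partition functions
\[
Z_{t,c}(x)=\sum_z\exp\Big(-tH(x,z)+\sum_{I\ne\emptyset}c_Iz_I\Big).
\]
Let $\Phi_t(c)$ be the vector of nonconstant coefficients in the multilinear expansion of $\log Z_{t,c}$. It is continuous in $c$, and $\Phi_t(c)\to c$ uniformly on compact sets as $t\to\infty$. For large $t$, the map $c\mapsto c^*+c-\Phi_t(c)$ sends the closed unit ball about $c^*$ into itself. By Brouwer's theorem it has a fixed point $c$. Then $\Phi_t(c)=c^*$, so $Z_{t,c}$ is proportional to $f$. Unused interior spins contribute a constant factor. The same circuit, and hence the same $L$, serves for every $f$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:peierls}]
In a lattice rectangle, a minimal set of sites separating two given sites is $*$-connected \cite{Ti}. So if there is no open path between the two sites, some $*$-connected set of closed sites meets every path between them. This includes the case where one of the two sites is closed. Let $n$ be the size of this set.

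If $n<w$, removing its bounding box leaves the rectangle connected, so the box contains one of the two sites. If $n\ge w$, the whole rectangle has at most $C_1n^3$ sites. At most $64^n$ $*$-connected sets of size $n$ contain a given site. The probability of failure is therefore at most $C\sum_{n\ge1}n^3(64q)^n$, with $C$ depending only on $C_1$. This tends to zero with $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Put $\ell=n^{1/4}$, and give each edge of $\Lambda$ the weight $w(f)=\exp(|\rho(f)-\rho_0|/\ell)$. Let $\mathcal C$ have least total weight among the edge sets separating $u$ from $x$ in $\Lambda$. The edges with $\rho(f)=\rho_0$ form such a set, of weight at most $2(2n+1)^2\le18n^2$. Hence $|\mathcal C|\le18n^2$. Moreover, on $\mathcal C$,
\[
|\rho(f)-\rho_0|\le\ell\log(18n^2)\le\sqrt n/4
\]
for large $n$. By minimality, removing $\mathcal C$ leaves exactly two components, and $\mathcal C$ is the set of edges between them. Let $\Omega$ be the component of $x$. This proves (1).

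The edges of $\mathcal C$ form a simple cycle in the planar dual of $\Lambda$. Since $\Lambda$ has no holes, its bounded faces are unit squares. Both $u$ and $x$ lie on the outer face, so the dual cycle passes through that face. Starting there, list its edges as $f_1,\dots,f_k$. Consecutive edges in this list lie on a common unit square, so their values of $\rho$ differ by at most $2$.

Let $1\le r\le\ell/100$. Suppose that $10r<i\le k-10r$, and that an end of $f_i$ is within distance $r$ of $\Lambda^c$. A shortest lattice path from this end to $\Lambda^c$ has at most $r$ sites in $\Lambda$. By going around these sites we find a dual path $\pi$, from the face between $f_i$ and $f_{i+1}$ to the outer face, which crosses only edges incident to them. Its weight is at most
\[
4r\,e^{(r+1)/\ell}\,w(f_i)\le5r\,w(f_i).
\]

Joining $\pi$ to $f_1,\dots,f_i$ and to $f_{i+1},\dots,f_k$ gives two closed dual walks whose sum modulo $2$ is $\mathcal C$. One of them crosses a fixed path from $u$ to $x$ an odd number of times. It then crosses every such path an odd number of times, and so separates $u$ from $x$. In forming this walk we discarded an arc of $\mathcal C$ whose $10r$ edges nearest to $f_i$ have total weight at least
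\[
10r\,e^{-20r/\ell}\,w(f_i)>8r\,w(f_i).
\]
This contradicts the choice of $\mathcal C$. Only the first $10r$ and the last $10r$ edges can therefore have an end within distance $r$ of $\Lambda^c$, which proves (2).
\end{proof}

\end{document}
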